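\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\claim}[1]{\medskip\noindent\textit{Claim #1.} }

\begin{document}
\begin{center}
{\Large Uniquely Restricted Matchings in Graphs of Bounded Width}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A matching is uniquely restricted if it is the only perfect matching of the subgraph induced by its vertices. We determine which cuts of a graph are simple enough to allow a maximum cardinality uniquely restricted matching to be computed in polynomial time. Given a decomposition of an $n$-vertex graph in which no cut has a uniquely restricted matching with more than $w$ edges, we solve the problem in time $n^{O(w)}$. For every hereditary class of cuts on which this quantity is unbounded, the problem is NP-hard once each cut is allowed one exceptional vertex. It is NP-hard even for split graphs of mim-width one. Up to polynomial factors, our algorithm takes time $2^{O(t\log t)}$ for treewidth $t$, time $2^{O(k\log k)}$ given a clique-width $k$-expression, and time $2^{O(r^2)}$ for rank-width $r$. This answers two questions of Chaudhary, Sau and Zehavi, and all four bounds are optimal under the Exponential Time Hypothesis. Further, we extend the theorem of Francis, Jacob and Jana on interval graphs to circular-arc graphs, $H$-graphs and $k$-polygon graphs.
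\end{abstract}

\section{Introduction}
Let $G$ be a graph. A matching $M$ in $G$ is \emph{uniquely restricted} if the subgraph induced by the vertices that it covers has no other perfect matching. We write $\ur(G)$ for the largest size of such a matching. Golumbic, Hirst and Lewenstein~\cite{GHL} introduced these matchings to bound the rank of a matrix with a given pattern of zeros, and proved that computing $\ur(G)$ is NP-hard for bipartite graphs and for split graphs. Polynomial-time algorithms have been found one class at a time: for threshold graphs, cacti and block graphs~\cite{GHL}, for interval graphs and bipartite permutation graphs by Francis, Jacob and Jana~\cite{FJJ}, and for several bipartite classes in connection with the jump number (see~\cite{ST}). For many other problems, induced matching among them, such results have a common explanation: the graphs can be decomposed along simple cuts~\cite{BV,BTV}. No such explanation was known here. Chaudhary, Sau and Zehavi~\cite{CSZ} gave a fixed-parameter algorithm for treewidth $t$, and asked whether time $2^{o(t^2)}n^{O(1)}$ is possible and whether clique-width can be handled.

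We show that the right measure of a cut is the largest size of a uniquely restricted matching in the cut itself. In Section~\ref{sec:ur}, we solve the problem in time $n^{O(w)}$ given a decomposition in which this measure is at most $w$. In Section~\ref{sec:widths}, we deduce fixed-parameter algorithms for treewidth, clique-width and rank-width, which answer both questions of~\cite{CSZ}, and we prove that their running times are optimal under the Exponential Time Hypothesis (ETH). In Section~\ref{sec:mim}, we prove the converse: essentially every hereditary restriction on cuts that leaves the measure unbounded also leaves the problem NP-hard. The main case is NP-hardness for split graphs of mim-width one. Its proof also settles the question of~\cite{FJJ} on strong independent sets in interval digraphs. Interval graphs have mim-width one~\cite{BV}, so their tractability needs a different explanation. We give one in Section~\ref{sec:cells}, and it applies to a much larger family of intersection graphs.

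The closest earlier algorithm besides that of~\cite{CSZ} is due to Philip and V{\aa}gset~\cite{PV}, who obtain the tight bound $2^{\Theta(t\log t)}$ for Morse matchings. These are uniquely restricted matchings in certain bipartite graphs, where a linear order certifies the absence of alternating cycles. In general graphs the certificate is a tree, as in Retor\'e's form~\cite{Retore} of a theorem of Kotzig. Our main step is to show that a cut sees only $O(w)$ nodes of this tree. The scheme of keeping one best partial solution for each description of the outside follows work on mim-width such as~\cite{BPT}, and width parameters defined by excluding patterns from cuts were studied systematically in~\cite{Eiben}.

\section{Preliminaries}
Graphs and digraphs are finite, with no loops or multiple edges, and $n$ is the number of vertices of the input graph. For $X\subseteq V(G)$, we write $\bar X$ for $V(G)\setminus X$, and $N(X)$ and $N[X]$ for the open and closed neighbourhoods of $X$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. The set of vertices covered by a matching $M$ is $V(M)$. A cycle is \emph{$M$-alternating} if its edges lie alternately inside and outside $M$. For treewidth and ETH see~\cite{book}, and for clique-width and rank-width see~\cite{OS}.

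\begin{theorem}[\cite{GHL}]\label{thm:alt}
A matching $M$ is uniquely restricted if and only if there is no $M$-alternating cycle.
\end{theorem}

\begin{theorem}[\cite{Kotzig}]\label{thm:kotzig}
If a nonempty graph has a unique perfect matching, then some edge of this matching is a bridge.
\end{theorem}

The following is immediate from Theorem~\ref{thm:alt}.

\begin{observation}\label{obs:basic}
Let $M$ be a uniquely restricted matching in $G$.
\begin{enumerate}
\item[(a)] Every subset of $M$ is uniquely restricted in every subgraph of $G$ containing it.
\item[(b)] If $uv\in E(G)$, $u,v\notin V(M)$, and $u$ has no neighbour in $V(M)$, then $M\cup\{uv\}$ is uniquely restricted.
\end{enumerate}
\end{observation}

We call the vertices on the two sides of a bipartite graph \emph{rows} and \emph{columns}. A \emph{stopping set} is a nonempty set of columns in which no row has exactly one neighbour. The next lemma is well known.

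\begin{lemma}\label{lem:stop}
For a set $Y$ of columns of a bipartite graph, the following are equivalent:
\begin{enumerate}
\item[(i)] $Y$ is the set of columns covered by some uniquely restricted matching.
\item[(ii)] $Y$ contains no stopping set.
\item[(iii)] $Y$ has an ordering $b_1,\ldots,b_m$ for which there are rows $a_1,\ldots,a_m$ such that $a_i$ is adjacent to $b_i$ but to no $b_j$ with $j>i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a matching covers a stopping set, then each row matched into that set has a second neighbour in it, and following matching and non-matching edges in turn yields an alternating cycle. So (i) implies (ii). Given (ii), we obtain (iii) by repeatedly choosing a row with exactly one neighbour in what remains of $Y$ and removing that neighbour. Given (iii), we obtain (i) by adding the edges $a_mb_m,\ldots,a_1b_1$ in this order and using Observation~\ref{obs:basic}(b).
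\end{proof}

A \emph{decomposition} of $G$ is a rooted binary tree whose leaves are the vertices of $G$. We identify each node with the set $A$ of leaves below it. Its \emph{cut graph} $G[A,\bar A]$ is the bipartite graph on $V(G)$ formed by the edges between $A$ and $\bar A$. An ordering of $V(G)$ gives a \emph{linear} decomposition, whose nodes are the singletons and the prefixes.

The \emph{ur-width} of a decomposition is the maximum of $\ur(G[A,\bar A])$ over its nodes. Replacing $\ur$ by the largest size of an induced matching, or by the rank of the biadjacency matrix over $\mathrm{GF}(2)$, gives \emph{mim-width} and \emph{rank-width}. By Lemma~\ref{lem:stop}(iii), ur-width lies between these two. It can be much smaller than rank-width: $K_{m,m}$ minus a perfect matching has $\ur\le 2$ and rank at least $m-1$.

\begin{definition}
A \emph{paired graph} is a graph $H$ with a partition of its vertices into pairs, which need not be edges. A pair $\{u,v\}$ is \emph{free} if $H$ has no path from $u$ to $v$ other than, possibly, the edge $uv$. The paired graph is \emph{peelable} if all its vertices can be deleted, one pair at a time, so that each pair is free when it is deleted.
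\end{definition}

A free pair stays free when other pairs are deleted. Peelability can therefore be tested greedily in polynomial time.

A \emph{pair tree} is a rooted tree whose nodes are disjoint pairs, each with a \emph{left} and a \emph{right} vertex. Every pair other than the root \emph{hangs from} one vertex of the pair immediately above it, and at most one pair hangs from each vertex. If $\{y,y'\}$ hangs from $x$, then $x$ is the \emph{parent} of $y$ and of $y'$. This makes the vertices into a forest with two roots. We write $y\preceq x$ if $y$ is $x$ or a descendant of $x$, and call $x$ and $y$ \emph{comparable} if $y\preceq x$ or $x\preceq y$.

Traverse this forest depth first, visiting left vertices before right ones, and let $l(x)$ and $r(x)$ be the times at which $x$ is entered and left. These times are all distinct. The intervals $[l(x),r(x)]$ of comparable vertices are nested, and those of incomparable vertices are disjoint.

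\begin{observation}\label{obs:between}
Suppose that $r(x)<l(y)$. Let $\{u,v\}$, with left vertex $u$, be the lowest common ancestor of the pairs containing $x$ and $y$. Then $x\preceq u$ and $y\preceq v$, and every vertex $z$ with $r(x)<l(z)<l(y)$ satisfies $z\preceq u$ or $z\preceq v$.
\end{observation}
\begin{proof}
If $x$ and $y$ were both below or equal to the same vertex of $\{u,v\}$, then they would be comparable or $\{u,v\}$ would not be lowest. The vertices entered from time $l(u)$ to time $r(v)$ are exactly $u$, $v$ and their descendants.
\end{proof}

A \emph{Kotzig tree} for a matching $M$ in $G$ is a pair tree whose nodes are the edges of $M$, such that every edge of $G[V(M)]$ outside $M$ joins comparable vertices.

\begin{lemma}[cf.~\cite{Retore}]\label{lem:tree}
For a nonempty matching $M$ in $G$, the following are equivalent:
\begin{enumerate}
\item[(i)] $M$ is uniquely restricted.
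\item[(ii)] $M$ has a Kotzig tree.
\item[(iii)] $G[V(M)]$, paired by $M$, is peelable.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume (i). By Theorem~\ref{thm:kotzig}, $V(M)$ has a partition into sets $L$ and $R$ joined by a single edge $uv\in M$, with $u\in L$. By induction, the edges of $M$ inside $L$ and those inside $R$, if any, have Kotzig trees. Hanging these from $u$ and $v$ gives (ii).

Assume (ii) and delete the pairs from the top down. When $\{u,v\}$ is deleted, $uv$ is the only remaining edge that leaves $\{x\colon x\preceq u\}$. This gives (iii).

Finally, among the edges of $M$ on an alternating cycle, the first to be deleted would not be free. So (iii) implies (i).
\end{proof}

\section{Graphs of Bounded ur-Width}\label{sec:ur}
We are given a decomposition of $G$ of ur-width at most $w$, where $w\ge1$. Let $A$ be one of its nodes.

A \emph{partial solution} on $A$ is a pair $X=(M_X,P_X)$, where $M_X$ is a matching in $G[A]$ and $P_X$ is a set of at most $w$ vertices of $A\setminus V(M_X)$. Its \emph{size} is $|M_X|$, and we put $V(X)=V(M_X)\cup P_X$. The \emph{trace} $M|A$ of a matching $M$ consists of the edges of $M$ inside $A$ and the set of vertices of $A$ that $M$ matches to $\bar A$. By Observation~\ref{obs:basic}(a), the trace of a uniquely restricted matching is a partial solution.

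\subsection{Sketches}
A sketch is a small object that stands in for the part of a matching outside $A$.

\begin{definition}
A \emph{sketch} $\sigma$ for $A$ consists of a pair tree $S$ with at most $8w+1$ pairs, a labelling of each vertex of $S$ as \emph{inner} or \emph{outer}, and a set $\alpha(a)$ of at most four outer vertices for each $a\in A$. A pair of $S$ is \emph{inner} or \emph{outer} if both its vertices are, and \emph{mixed} otherwise.
\end{definition}

Let $X$ be a partial solution. Suppose that $P_X$ is identified, by a bijection, with the set of inner vertices of mixed pairs, in such a way that the other vertex in the pair of each $a\in P_X$ belongs to $\alpha(a)$. The remaining vertices of $S$ are regarded as distinct from the vertices in $A$. We form a paired graph $H(X,\sigma)$ on $V(X)\cup V(S)$. Its pairs are the edges of $M_X$ and the pairs of $S$, and its edges are:
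\begin{enumerate}
\item[(E1)] the edges of $G[V(X)]$;
\item[(E2)] the edges $ab$ with $a\in V(X)$ and $b\in\alpha(a)$;
\item[(E3)] the \emph{tree edges}, which join the vertices of $S$ to their parents;
\item[(E4)] the outer pairs of $S$.
\end{enumerate}
Thus outer and mixed pairs are edges, while inner pairs are not. An inner pair marks a place where an edge of $M_X$ may serve as a bridge between two parts of the sketch.

We say that $X$ \emph{passes} $\sigma$ if $H(X,\sigma)$ is peelable for some such identification. This can be tested in time $w!\,(n+w)^{O(1)}$.

For the rest of this subsection, fix a nonempty uniquely restricted matching $M$ in $G$ and a Kotzig tree $T$ for it. The symbols $\preceq$, $l$ and $r$ refer to $T$. Let $W=V(M)\setminus A$. For each $a\in A$, whether or not it is covered by $M$, let $\alpha(a)$ consist of
\begin{itemize}
\item the two neighbours of $a$ in $W$ with the smallest values of $r$, and
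\item the two neighbours of $a$ in $W$ with the largest values of $l$.
\end{itemize}
If $a$ has fewer than two neighbours in $W$, we take all of them. Let $Z=\bigcup_{a\in A}\alpha(a)$.

\begin{lemma}\label{lem:Z}
We have $|Z|\le 4w$. Moreover, if $ab\in M$ with $a\in A$ and $b\in W$, then $b\in\alpha(a)$.
\end{lemma}
\begin{proof}
Given an ordered subset $W'$ of $\bar A$, call $b\in W'$ \emph{leading} if it is the first neighbour in $W'$ of some vertex of $A$. The leading vertices, in reverse order, satisfy Lemma~\ref{lem:stop}(iii) in the cut graph. So there are at most $w$ of them.

Order $W$ by increasing $r$, and let $L$ be its set of leading vertices. If the second neighbour in $W$ of some $a\in A$ is not in $L$, then it is leading in $W\setminus L$. Hence there are at most $2w$ first and second neighbours altogether. The same holds for the order by decreasing $l$, so $|Z|\le4w$.

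If $ab\in M$, then all other neighbours of $a$ in $W$ are comparable with $a$. Among the neighbours of $a$ in $W$, the vertex $b$ therefore has the largest value of $l$ when $a$ is a left vertex, and the smallest value of $r$ when $a$ is a right vertex.
\end{proof}

Take the root of $T$ and all pairs that meet $Z$, and close this set of pairs under lowest common ancestors. The result has at most $2(4w+1)-1=8w+1$ pairs. Let each of them, except the root, hang from the lowest proper ancestor of its vertices that belongs to one of these pairs. Closure under lowest common ancestors ensures that at most one pair hangs from each vertex. We thus obtain a pair tree $S$, in which ancestry and the depth-first order agree with those of $T$.

Label the vertices of $S$ that lie in $W$ as outer. Replace the others by copies and label them as inner. Together with $\alpha$, this defines a sketch $\sigma_M$. By Lemma~\ref{lem:Z}, its mixed pairs correspond exactly to the edges of $M$ between $A$ and $\bar A$.

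\begin{lemma}\label{lem:complete}
The trace $M|A$ passes $\sigma_M$.
\end{lemma}
\begin{proof}
Identify the inner vertex of each mixed pair with the vertex that it copies. Lemma~\ref{lem:Z} shows that this is allowed. Every vertex of $H=H(M|A,\sigma_M)$ has a position in $T$, a copy having the position of its original. Every edge of $H$ either is an edge of $M$ or joins vertices whose positions are comparable.

Delete the pairs of $H$ from the top of $T$ downwards, deleting each inner pair immediately after the edge of $M$ that it copies. Consider the moment when we reach the node $\{u,v\}$ of $T$. Let $D$ be the set of vertices of $H$ whose position is $u$ or a descendant of $u$. All vertices positioned at proper ancestors of $u$ have been deleted. So the only remaining edge that can leave $D$ is the edge $uv$ of $M$. Hence $\{u,v\}$, if it occurs in $H$, is free. After its deletion no edge leaves $D$, so its copy, if there is one, is also free.
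\end{proof}

The next lemma is the heart of the algorithm.

\begin{lemma}\label{lem:sound}
If a partial solution $X$ passes $\sigma_M$, then $G$ has a uniquely restricted matching $M'$ with $M'|A=X$ and $M'|\bar A=M|\bar A$.
\end{lemma}
\begin{proof}
Fix an identification for which $H=H(X,\sigma_M)$ is peelable. Let $\pi_1,\ldots,\pi_t$ be its pairs in the order of deletion, and let $H_i=H-(\pi_1\cup\cdots\cup\pi_{i-1})$.

Let $M'$ consist of $M_X$, the edges of $M$ inside $\bar A$, and the mixed pairs, whose inner vertices now lie in $P_X$. As $\alpha(a)\subseteq N(a)$ for all $a\in A$, this is a matching in $G$. It has the required traces, and $V(M')=V(X)\cup W$. Every pair of $H$ that is an edge of $H$ belongs to $M'$.

A pair of $S$ is not free while the parent of its vertices is present. So the pairs of $S$ are deleted from the top down. In particular, as long as a vertex of $S$ is present, it is joined to each of its descendants in $S$ by a path of tree edges.

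\claim{1} Let $a\in V(X)$ and $b\in W$ with $ab\in E(G)\setminus M'$. Then there is $b'\in\alpha(a)$ with $ab'\notin M'$ such that either
\begin{enumerate}
\item[(i)] $b'\preceq b$, or
\item[(ii)] $b\preceq u$ and $b'\preceq u$ for some $u\in V(S)$ that is deleted strictly later than $a$.
\end{enumerate}

Consider the neighbours of $a$ in $W$ other than its partner in $M'$. Among them let $b_1$ have the smallest value of $r$ and $b_2$ the largest value of $l$. Both belong to $\alpha(a)$, and $r(b_1)\le r(b)$ and $l(b_2)\ge l(b)$. If $b_1\preceq b$ or $b_2\preceq b$, then (i) holds.

Otherwise $r(b_1)<l(b)<r(b)<l(b_2)$. By Observation~\ref{obs:between}, there is a pair $\{u_1,u_2\}$ of $S$ with $b_1\preceq u_1$ and $b_2\preceq u_2$, and with $b\preceq u_j$ for some $j\in\{1,2\}$. As long as both $a$ and this pair are present, the edges $ab_1$ and $ab_2$ together with tree edges give a walk from $u_1$ to $u_2$ that avoids the edge $u_1u_2$. So $a$ is deleted strictly before this pair, and (ii) holds with $u=u_j$ and $b'=b_j$. This proves the claim.

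\medskip
Define $\varphi\colon V(M')\to V(H)$ as follows. For $a\in V(X)$ let $\varphi(a)=a$. For $b\in W$ let $\varphi(b)$ be the lowest vertex $u$ of $S$ with $b\preceq u$. This exists because $S$ contains the root of $T$.

Suppose that $C$ is an $M'$-alternating cycle in $G$. Let $i$ be the least index such that $\pi_i$ meets $\varphi(V(C))$. Then $\varphi(V(C))\subseteq V(H_i)$.

\claim{2} The pair $\pi_i$ is not an edge of $M'$ lying on $C$.

Suppose that it is. We show that for every other edge $xy$ of $C$, there is a walk from $\varphi(x)$ to $\varphi(y)$ in $H_i$ that avoids the edge $\pi_i$. Since $\varphi$ fixes the two ends of $\pi_i$, this contradicts the fact that $\pi_i$ is free in $H_i$.

If $x,y\in V(X)$, or if $xy$ is an outer or mixed pair, then $xy$ is itself an edge of $H_i$. If $xy$ is any other edge of $M'$, then $x$ and $y$ have the same parent in $T$ and are not in $S$, so $\varphi(x)=\varphi(y)$. If $x,y\in W$ and $xy\notin M'$, then $x$ and $y$ are comparable in $T$. So are $\varphi(x)$ and $\varphi(y)$, and tree edges join them.

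There remains the case $x\in V(X)$, $y\in W$ and $xy\notin M'$. Apply Claim~1 to the edge $xy$. In case (i), tree edges join $b'$ to its ancestor $\varphi(y)$. In case (ii), $u$ is present in $H_i$ because $x$ is, and tree edges join both $b'$ and $\varphi(y)$ to $u$. In either case the edge $xb'$ completes the walk. This proves the claim.

\medskip
By Claim~2, every vertex of $C$ that $\varphi$ maps into $\pi_i$ lies in $W\setminus V(S)$. Choose such a vertex $b$ of minimum depth in $T$. Its partner $b^*$ in $M'$ is also its partner in $M$. It lies on $C$, has the same depth as $b$, and satisfies $\varphi(b^*)=\varphi(b)$. The pair $\{b,b^*\}$ is not in $S$, and $S$ is closed under lowest common ancestors. So $b$ and $b^*$ do not both have descendants in $S$, and we may assume that $b$ has none.

Let $D=\{y\in W\colon y\preceq b\}$. No vertex of $D$ is in $S$. Hence $\varphi$ is constant on $D$, and $bb^*$ is the only edge of $M'$ that leaves $D$. The cycle $C$ must leave $D$ by a second edge $xy\notin M'$, with $y\in D$ and $x\notin D$.

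Suppose that $x\in W$. Then $x$ is comparable with $y$, so it is a proper ancestor of $b$, and $\varphi(b)\preceq\varphi(x)$. All proper ancestors of $\varphi(b)$ in $S$ are deleted before $\pi_i$. Therefore $\varphi(x)=\varphi(b)$, contrary to the choice of $b$.

Suppose that $x\in V(X)$, and apply Claim~1 to $xy$. Case (i) is impossible, because $b'$ would be a vertex of $S$ in $D$. In case (ii) we have $\varphi(b)=\varphi(y)\preceq u$, so $u$ is deleted no later than $\pi_i$. Then $x$ is deleted before $\pi_i$, contrary to the choice of $i$.

Thus $C$ does not exist, and $M'$ is uniquely restricted by Theorem~\ref{thm:alt}.
\end{proof}

\subsection{The Algorithm}
For each node $A$ we need a family $\Sigma(A)$ of sketches that contains, up to renaming the vertices of $S$, the sketch $\sigma_M$ for every $M$. It may contain other sketches as well. There are $2^{O(w)}$ choices for $S$ and its labelling. The map $\alpha$ can be enumerated in two ways.

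First, suppose that there are at most $d$ distinct sets $N(b)\cap A$ with $b\in\bar A$. In $\sigma_M$, the map $\alpha$ is determined by $S$ and the sets $N(b)\cap A$ of the outer vertices $b$. Indeed, $\alpha(a)$ consists of the extreme neighbours of $a$ among these vertices. Trying all choices gives $|\Sigma(A)|\le(2d)^{O(w)}$.

Second, suppose that there are at most $k$ distinct sets $N(a)\setminus A$ with $a\in A$. In $\sigma_M$, the set $\alpha(a)$ depends only on $N(a)\setminus A$. Trying all choices gives $|\Sigma(A)|\le 2^{O(w)}(16w+3)^{4k}$.

The following procedure computes a table $R(A)$ of partial solutions.

\medskip
\noindent\rule{\textwidth}{.25mm}\\
\textbf{Procedure} ComputeR($A$)\\[-.08in]
\rule{\textwidth}{.25mm}
\begin{enumerate}
\itemsep 0in
\item \textbf{if} $A=\{a\}$ \textbf{then} set $Q=\{(\emptyset,\emptyset),(\emptyset,\{a\})\}$
\item \textbf{else} call ComputeR($A_1$) and ComputeR($A_2$) for the children $A_1,A_2$ of $A$, and let $Q$ be the set of all partial solutions
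\[(M_1\cup M_2\cup F,\ (P_1\cup P_2)\setminus V(F))\]
in which $(M_j,P_j)\in R(A_j)$ for $j=1,2$, and $F$ is a matching of $G$ between $P_1$ and $P_2$
\item \textbf{if} $A=V(G)$ \textbf{then} set $R(A)=Q$
\item \textbf{else} let $R(A)$ consist of one largest member of $Q$ passing $\sigma$, for each $\sigma\in\Sigma(A)$ that is passed by some member of $Q$
\end{enumerate}

\begin{lemma}\label{lem:dp}
If $G$ has an edge, then $R(V(G))$ contains $(M,\emptyset)$ for some maximum cardinality uniquely restricted matching $M$.
\end{lemma}
\begin{proof}
Call a node \emph{current} if its table has been computed and that of its parent, if any, has not. Current nodes are pairwise disjoint. We show that at all times there is a maximum cardinality uniquely restricted matching $M$ with $M|A'\in R(A')$ for every current node $A'$. Initially this is vacuous.

Consider the computation of $R(A)$. We have $M|A\in Q$. This is clear for a leaf. Otherwise the children of $A$ are current, and we take for $F$ the edges of $M$ between them. If $A$ is the root, we are done.

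If $A$ is not the root, then Lemma~\ref{lem:complete} shows that $R(A)$ receives a partial solution $X$ that passes $\sigma_M$ and is at least as large as $M|A$. Let $M'$ be given by Lemma~\ref{lem:sound}. Since $M'|\bar A=M|\bar A$, we have $|M'|\ge|M|$, and the traces of $M'$ and $M$ agree on every subset of $\bar A$. So we can replace $M$ by $M'$.
\end{proof}

\begin{theorem}\label{thm:main}
Given $G$, an integer $w\ge1$ and a decomposition of $G$ of ur-width at most $w$, a maximum cardinality uniquely restricted matching can be computed in time $n^{O(w)}$. It can also be computed
\begin{enumerate}
\item[(a)] in time $(2wd)^{O(w)}n^{O(1)}$, if each node $A$ has at most $d$ distinct sets $N(b)\cap A$ with $b\in\bar A$;
\item[(b)] in time $(2k)^{O(k)}n^{O(1)}$, if each node $A$ has at most $k$ distinct sets $N(a)\setminus A$ with $a\in A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Call ComputeR($V(G)$). Test each matching $M$ with $(M,\emptyset)\in R(V(G))$ using Lemma~\ref{lem:tree}(iii), and return a largest one that is uniquely restricted. This is correct by Lemma~\ref{lem:dp}.

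Suppose that all the families $\Sigma(A)$ have size at most $s$. Then each set $Q$ has at most $s^2(w+1)^w$ members, and the total time is $s^3(2w)^{O(w)}n^{O(1)}$. The first enumeration of sketches gives (a). As we may assume $w,d\le n$, it also gives the bound $n^{O(w)}$.

Under the hypothesis of (b) we may take $w=k$, because two vertices of $A$ with the same nonempty neighbourhood in the cut graph form a stopping set. The second enumeration now gives (b).
\end{proof}

\section{Treewidth, Clique-Width and Rank-Width}\label{sec:widths}
\subsection{Upper Bounds}
\begin{theorem}\label{thm:upper}
A maximum cardinality uniquely restricted matching can be computed
\begin{enumerate}
\item[(a)] in time $2^{O(t\log t)}n^{O(1)}$ in graphs of treewidth $t$;
\item[(b)] in time $2^{O(k\log k)}n^{O(1)}$ in graphs given with a clique-width $k$-expression;
\item[(c)] in time $2^{O(r^2)}n^{O(1)}$ in graphs of rank-width $r$.
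\end{enumerate}
\end{theorem}
\begin{proof}
For (a), compute a nice tree decomposition of width $O(t)$ with an empty root bag, in time $2^{O(t)}n^{O(1)}$~\cite{book}. For each bag, take the set $A$ of vertices that occur below it but not in it. The nonempty sets of this form, together with the singletons, are the nodes of a decomposition of $G$. For each such set, $N(A)$ is contained in the bag. For a singleton, the cut graph has $\ur\le1$ and there are at most two sets $N(b)\cap A$. So Theorem~\ref{thm:main}(a) applies with $w,d=O(t)$.

For (b), the disjoint unions in the expression define a decomposition. Vertices that have the same label when a node $A$ is formed have the same neighbours outside $A$. So Theorem~\ref{thm:main}(b) applies.

For (c), compute a decomposition of rank-width at most $3r+1$ in time $2^{O(r)}n^{O(1)}$~\cite{OS}. Theorem~\ref{thm:main}(a) applies with $w=3r+1$ and $d=2^{3r+1}$.
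\end{proof}

\subsection{Lower Bounds}
For a digraph $D$, let $a(D)$ be the largest number of vertices that induce an acyclic subdigraph. We define a bipartite graph $B(D)$. Each $v\in V(D)$ gives a \emph{group} of four vertices: columns $c_v,c'_v$ and rows $p_v,q_v$, with edges $p_vc_v$, $p_vc'_v$ and $q_vc_v$. Each arc $(u,v)$ gives the edges $q_vc_u$ and $q_vc'_u$.

\begin{lemma}\label{lem:BD}
For every digraph $D$, we have $\ur(B(D))=|V(D)|+a(D)$.
\end{lemma}
\begin{proof}
Because of the rows $p_v$, every stopping set has the form $\{c_v,c'_v\colon v\in U\}$ with $U\neq\emptyset$. The row $q_v$ has exactly one neighbour in such a set if and only if $v\in U$ and $v$ has no in-neighbour in $U$. So the stopping sets correspond to the nonempty sets $U$ in which every vertex has an in-neighbour.

Every such $U$ contains a directed cycle, and the vertex set of every directed cycle is such a set. A smallest set of columns meeting all stopping sets therefore has size $|V(D)|-a(D)$. Now apply Lemma~\ref{lem:stop}(ii).
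\end{proof}

We use three consequences of ETH.
\begin{itemize}
\item Given sets $F_1,\ldots,F_m\subseteq\{1,\ldots,k\}^2$, each with at most one element in each row, one cannot decide in time $2^{o(k\log k)}m^{O(1)}$ whether some set with exactly one element in each row meets all of them~\cite{LMS}.
\item A maximum independent set in a graph of rank-width $r$ cannot be found in time $2^{o(r^2)}n^{O(1)}$~\cite{BKN}.
\item Given a graph with its vertices partitioned into $k$ classes, one cannot decide in time $f(k)n^{o(k)}$, for any computable $f$, whether some clique meets every class~\cite{book}.
\end{itemize}
The first reduction below is a variant of the one in~\cite{Bonamy} for directed feedback vertex set. The last one uses the standard vertex and edge selection gadgets.

\begin{theorem}\label{thm:lower}
Unless ETH fails, none of the three exponents in Theorem~\ref{thm:upper} can be improved from $O(\cdot)$ to $o(\cdot)$. Nor can $\ur(G)$ be computed in time $f(w)n^{o(w)}$, for any computable $f$, from a decomposition of ur-width $w$. All of this holds for bipartite graphs.
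\end{theorem}
\begin{proof}
\emph{Treewidth and clique-width.} Let $F_1,\ldots,F_m$ be nonempty sets as above. Build a digraph $D$ with \emph{central} vertices $x_1,\ldots,x_k,y_0,\ldots,y_k$ and arcs $(y_{j-1},y_j)$ for $1\le j\le k$. For each set $F_s$ and each $(i,j)\in F_s$, add two new vertices $g,h$ and the directed path $y_{j-1}\,g\,x_i\,h\,y_j$. Join by arcs in both directions any two vertices created for different elements of the same set.

An acyclic set contains vertices of at most one element of each $F_s$. So $a(D)\le2k+1+2m$, and a set attaining this bound consists of all central vertices and both vertices of one chosen element of each $F_s$. If elements $(i,j)$ and $(i,j')$ with $j<j'$ are both chosen, then there is a directed cycle through $x_i,y_j,\ldots,y_{j'-1}$. Conversely, suppose that at most one element of each row is chosen. Then the set is acyclic: for each chosen $(i,j)$, place its vertices $g$, then $x_i$, then its vertices $h$ between $y_{j-1}$ and $y_j$. Hence the bound is attained exactly when the answer is yes.

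Deleting the $8k+4$ vertices of the central groups from $B(D)$ leaves components with at most $8k$ vertices. So $B(D)$ has a path decomposition with bags of size at most $16k+4$. It also has a $(16k+5)$-expression, which uses distinct labels on the current bag and one label for all earlier vertices. Lemma~\ref{lem:BD} gives the first two bounds.

\emph{Rank-width.} Given a graph $F$, form $D$ by replacing each edge with two opposite arcs. Then $a(D)$ is the independence number of $F$. Turn a decomposition of $F$ into one of $B(D)$ by replacing each leaf with a tree on its group. A node inside a group has at most four vertices. Every other cut graph consists of isolated vertices and two disjoint copies of a cut graph of $F$, each with the vertices of one side duplicated. Duplicating vertices changes neither the rank nor $\ur$. So if the decomposition of $F$ has rank-width or ur-width $s$, then the corresponding width for $B(D)$ is at most $\max(2s,4)$. This gives the third bound.

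\emph{Ur-width.} Consider a graph with vertex classes $V_1,\ldots,V_k$, and let $E_{ij}$ be the set of edges between $V_i$ and $V_j$. Let $F$ have the sets $V_i$ and $E_{ij}$ as disjoint cliques. Join $u\in V_i$ to $e\in E_{ij}$ whenever $u$ is not an end of $e$. Then $F$ has an independent set of size $k+\binom k2$ if and only if the required clique exists.

Order $V(F)$ clique by clique, with the sets $V_i$ first, and let $A$ be a prefix. A vertex outside $A$ is adjacent to none, all, or all but one of the vertices of $V_i\cap A$. So any three of these vertices form a stopping set in the cut graph. At most one set $E_{ij}\cap A$ has neighbours outside $A$, and any two of its vertices form a stopping set. Hence this linear decomposition has ur-width at most $2k+1$. The previous paragraph completes the proof.
\end{proof}

\section{Graphs of Mim-Width One}\label{sec:mim}
A bipartite graph is a \emph{chain graph} if the neighbourhoods of the vertices on one side are linearly ordered by inclusion. Equivalently, it has no induced matching with two edges. We first show that the problem is NP-hard even when all cut graphs are chain graphs, and then deduce a dichotomy.

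\subsection{Split Graphs}
Correa, Feuilloley, P\'erez-Lantero and Soto~\cite{CFPS} proved that the following problem is NP-complete: given an integer $\ell$ and a family of axis-parallel rectangles that all meet a diagonal line, decide whether $\ell$ of them are pairwise disjoint.

After a reflection if necessary, we may write the rectangles as $[x_v^-,x_v^+]\times[y_v^-,y_v^+]$, where the rectangle $v$ contains a point $(z_v,z_v)$. Order them by $z_v$, breaking ties arbitrarily. Let $D$ be the digraph on the rectangles in which, for $u\ne v$,
\[(u,v)\in E(D)\iff x_u^+\ge x_v^-\ \text{ and }\ y_u^-\le y_v^+ .\]
Two rectangles intersect exactly when they are joined by arcs in both directions. If $u$ precedes $v$, then one inequality holds automatically in each direction, and we have
\begin{equation}\label{eq:arcs}
(u,v)\in E(D)\iff x_u^+\ge x_v^-,\qquad (v,u)\in E(D)\iff y_v^-\le y_u^+ .
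\end{equation}
The next lemma is a case of a known property of disjoint rectangles~\cite{GY}.

\begin{lemma}\label{lem:rect}
A set of rectangles induces an acyclic subdigraph of $D$ if and only if its members are pairwise disjoint.
\end{lemma}
\begin{proof}
Intersecting rectangles form a directed cycle of length two. Conversely, suppose that a set of pairwise disjoint rectangles contains a directed cycle, and take a shortest one. Its length is at least three. Let $v$ be its last vertex in the order, and let $(u,v)$ and $(v,u')$ be its arcs at $v$. Neither $(v,u)$ nor $(u',v)$ is an arc. So (\ref{eq:arcs}) gives $x_u^+\ge x_v^->x_{u'}^+$ and $y_u^+<y_v^-\le y_{u'}^+$. Hence $(u,u')$ is an arc, and there is a shorter cycle.
\end{proof}

The digraph $D$ is an interval digraph: for $u\neq v$, there is an arc $(u,v)$ exactly when $[y_u^-,x_u^+]$ meets $[x_v^-,y_v^+]$. A \emph{strong independent set} in the sense of~\cite{FJJ} is a set containing no two vertices joined in both directions. We thus have an answer to the closing question of that paper.

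\begin{corollary}
Finding a maximum cardinality strong independent set in an interval digraph is NP-hard, even if an interval representation is given.
\end{corollary}

\begin{theorem}\label{thm:mim}
Computing $\ur(G)$ is NP-hard for split graphs $G$ given with a decomposition of mim-width one.
\end{theorem}
\begin{proof}
Start with $m$ rectangles as above, and let $s$ be the largest number of pairwise disjoint ones. Add a second copy of the family, translated far along the diagonal, and let $D$ be the digraph of all $2m$ rectangles. By Lemmas~\ref{lem:BD} and~\ref{lem:rect}, $\ur(B(D))=2m+2s$.

Let $G$ be obtained from $B(D)$ by making the rows a clique. This is a split graph. A uniquely restricted matching of $B(D)$ remains so in $G$. Indeed, it covers equally many rows and columns, so no perfect matching of its vertex set uses an edge of the clique. Conversely, a uniquely restricted matching of $G$ has at most one edge inside the clique, and its other edges are uniquely restricted in $B(D)$. Hence $2m+2s\le\ur(G)\le2m+2s+1$, and $s\ge\ell$ if and only if $\ur(G)\ge2m+2\ell$.

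Take the linear decomposition given by the order of the rectangles. Replace each leaf $v$ by the linear decomposition of its group in the order $c_v,c'_v,p_v,q_v$. Let $A$ be a node. We show that the sets $N(x)\setminus A$ with $x\in A$ are linearly ordered by inclusion.

A row in $A$ is adjacent to all rows outside $A$, while a column is adjacent only to rows. So the set of any column is contained in the set of any row. It suffices to compare columns with columns and rows with rows.

Suppose that $A$ is the union of the groups of a prefix of the rectangles. By (\ref{eq:arcs}), the set of $c_u$, and also that of $c'_u$, is $\{q_v\notin A\colon x_v^-\le x_u^+\}$. These sets are nested. The columns outside $A$ that are adjacent to $q_u$ are the $c_v,c'_v\notin A$ with $y_v^-\le y_u^+$, and these sets are also nested. The row $p_u$ is adjacent to no column outside $A$.

Suppose that $A$ lies within the group of $v$. For the columns, we have $N(c'_v)\subseteq N(c_v)$. If $A$ contains both rows, then it is the whole group, and $p_v$ is adjacent to no column outside $A$.

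Thus every cut graph is a chain graph.
\end{proof}

\subsection{The Dichotomy}
\begin{lemma}\label{lem:subdiv}
If $G'$ is obtained from $G$ by replacing an edge $xy$ with a path $xaby$, where $a$ and $b$ are new vertices, then $\ur(G')=\ur(G)+1$.
\end{lemma}
\begin{proof}
Given a matching of $G$, replace $xy$ by $xa$ and $by$ if it contains $xy$, and add $ab$ otherwise. This is a bijection onto the matchings of $G'$ that cover both $a$ and $b$, and it adds exactly $a$ and $b$ to the set of covered vertices. So it preserves the property of being uniquely restricted in both directions.

It remains to show that some maximum cardinality uniquely restricted matching $M$ of $G'$ covers both $a$ and $b$. Suppose by symmetry that $M$ does not cover $b$. Remove the edge of $M$ at $x$, if there is one. Now $x$, $a$ and $b$ are all uncovered, and we can add $ab$ by Observation~\ref{obs:basic}(b).
\end{proof}

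Let $\mathcal C$ be a class of bipartite graphs that is closed under taking induced subgraphs. A \emph{$(\mathcal C,k)$-decomposition} is a decomposition in which every cut graph belongs to $\mathcal C$ after the deletion of at most $k$ vertices.

\begin{theorem}\label{thm:dichotomy}
If $\ur$ is bounded on $\mathcal C$, then for every fixed $k$, a maximum cardinality uniquely restricted matching can be computed in polynomial time from a $(\mathcal C,k)$-decomposition. Otherwise the problem is NP-hard for graphs given with a $(\mathcal C,1)$-decomposition.
\end{theorem}
\begin{proof}
Deleting a vertex lowers $\ur$ by at most one. So the first statement follows from Theorem~\ref{thm:main}.

Suppose that $\ur$ is unbounded on $\mathcal C$. Take long sequences $a_i,b_i$ as in Lemma~\ref{lem:stop}(iii), and colour each pair $j<i$ according to whether $a_ib_j$ is an edge. By Ramsey's theorem, $\mathcal C$ contains all perfect matchings, or it contains all \emph{half graphs}, in which $a_ib_j$ is an edge exactly when $j\le i$.

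The vertices of a chain graph can be listed so that each row is adjacent exactly to the columns before it. Sending the $i$th vertex to $a_i$ or $b_i$ embeds it in a half graph as an induced subgraph. So if $\mathcal C$ contains all half graphs, then it contains all chain graphs, and Theorem~\ref{thm:mim} applies.

If $\mathcal C$ contains all perfect matchings, then it contains all graphs of maximum degree at most one. Take any graph and subdivide every edge twice. By Lemma~\ref{lem:subdiv}, the problem is NP-hard for the resulting graphs. Partition such a graph into the stars centred at the original vertices. The edges between different stars form a matching. Order the vertices star by star. A prefix splits at most one star, and deleting the centre of that star leaves a cut graph of maximum degree at most one. The cut graph of a singleton becomes edgeless when that vertex is deleted. So this is a $(\mathcal C,1)$-decomposition.
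\end{proof}

Consider any width parameter defined by an integer measure of cut graphs that does not increase on induced subgraphs and increases by at most a constant factor and an additive constant when a vertex is added. Applying Theorem~\ref{thm:dichotomy} to the classes on which the measure is at most a given value yields the following. Either ur-width is bounded by a function of this parameter, or the problem is NP-hard for some constant value of the parameter.

\section{Graphs with Few Cells}\label{sec:cells}
Theorem~\ref{thm:mim} shows that the result of~\cite{FJJ} on interval graphs is not a consequence of their small mim-width. In this section we derive it from a different property. Instead of following a given decomposition, the algorithm follows the bridges provided by Theorem~\ref{thm:kotzig}.

A \emph{cell} of $G$ is the vertex set of a component of $G-N[X]$ for some $X\subseteq V(G)$. Sets of this kind were used in~\cite{BKKM} to compute maximum independent sets. If $C$ is a cell and $X\subseteq V(G)$, then the components of $G[C\setminus N[X]]$ are again cells. All cells are obtained by starting from the components of $G$ and repeating this operation with single vertices in place of $X$. They can therefore be listed in time polynomial in $n$ and their number.

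For an edge $e=uv$, call a cell \emph{$e$-admissible} if it is disjoint from $N[u]$ or from $N[v]$. For a cell $C$, let $f(C)=\ur(G[C])$. Let $g_e(C)$ be the maximum of $\sum_i f(D_i)$ over all families of pairwise anticomplete $e$-admissible cells $D_i\subseteq C$.

\begin{lemma}\label{lem:cells}
If $G[C]$ has an edge, then $f(C)=1+\max\{g_e(C)\colon e\in E(G[C])\}$.
\end{lemma}
\begin{proof}
Let $e=uv$ be an edge of $G[C]$, and let $D_1,\ldots,D_p\subseteq C$ be pairwise anticomplete $e$-admissible cells. None of them contains $u$ or $v$, and none has both a neighbour of $u$ and a neighbour of $v$. So $e$ is a bridge of the graph induced by $\{u,v\}\cup\bigcup_iD_i$. Take $e$ together with a uniquely restricted matching in each $G[D_i]$. An alternating cycle would avoid $u$ and $v$, and so would lie in a single $D_i$. Hence $f(C)\ge1+g_e(C)$.

Conversely, let $M$ be a maximum cardinality uniquely restricted matching in $G[C]$, and let $e=uv\in M$ be a bridge of $G[V(M)]$. Let $K_1,\ldots,K_p$ be the vertex sets of the components of $G[V(M)]-\{u,v\}$. Each $K_i$ is anticomplete to some $z_i\in\{u,v\}$. For $i=1,\ldots,p$ in turn, put
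\[X_i=\{z_i\}\cup D_1\cup\cdots\cup D_{i-1}\cup K_{i+1}\cup\cdots\cup K_p,\]
and let $D_i$ be the component of $G[C\setminus N[X_i]]$ that contains $K_i$. This component exists because each earlier $D_j$ was chosen to be anticomplete to $K_i$. The sets $D_i$ are pairwise anticomplete $e$-admissible cells, and $f(D_i)\ge|K_i|/2$. Hence $|M|\le1+g_e(C)$.
\end{proof}

\begin{theorem}\label{thm:cells}
A maximum cardinality uniquely restricted matching in $G$ can be computed in time polynomial in $n$ and the number of cells of $G$.
\end{theorem}
\begin{proof}
If $C$ contains no $e$-admissible cell, then $g_e(C)=0$. Otherwise
\[g_e(C)=\max_D\Big(f(D)+\sum_{C'}g_e(C')\Big),\]
where $D$ ranges over the $e$-admissible cells contained in $C$, and $C'$ over the components of $G[C\setminus N[D]]$. This holds because, once one member $D$ of a family is fixed, each other member lies in one of these components.

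Process the cells in order of increasing size. For a cell $C$, first compute $g_e(C)$ for the edges $e$ inside $C$. This uses only smaller cells, since $C$ is not $e$-admissible. Next compute $f(C)$ by Lemma~\ref{lem:cells}, and then compute $g_e(C)$ for the remaining edges. Finally, $\ur(G)$ is the sum of $f$ over the components of $G$. Recording the maximising choices gives the matching.
\end{proof}

For a graph $H$, an \emph{$H$-graph} is an intersection graph of connected node sets in a subdivision of $H$~\cite{BHT}. Interval graphs are the $K_2$-graphs and circular-arc graphs are the $K_3$-graphs. Every chordal graph with a clique tree having at most $\ell$ leaves is an $H$-graph for a tree $H$ with at most $2\ell$ nodes.

A \emph{$k$-polygon graph}~\cite{ES} is an intersection graph of chords of a circle with $k$ marked points, such that every chord has a marked point on each side. All endpoints and marked points are distinct. The case $k=2$ gives the permutation graphs, which were left open in~\cite{GHL,FJJ}.

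\begin{corollary}
For every fixed graph $H$ and every fixed $k$, a maximum cardinality uniquely restricted matching can be computed in polynomial time in $H$-graphs and in $k$-polygon graphs. No representation is needed.
\end{corollary}
\begin{proof}
Let $C$ be a component of $G-N[X]$. Every vertex of $N(C)$ lies outside $X$ and has a neighbour in $X$. We find a set $X'\subseteq X$ of size at most a constant $s$ with the same property. Then $C$ is a component of $G-N[X']$. So there are at most $n(n+1)^s$ cells, and Theorem~\ref{thm:cells} applies.

Let $G$ be an $H$-graph. Delete from the subdivision all nodes used by vertices in $X$, and let $U$ be the remaining component that contains the nodes used by $C$. As $U$ is connected, at most two edges of each subdivided edge of $H$ leave $U$. So $U$ has at most $s=2|E(H)|$ neighbouring nodes. For each of them, put into $X'$ a vertex of $X$ that uses it. The node set of any $y\in N(C)$ is connected, meets $U$, and contains a deleted node. It therefore contains a neighbouring node of $U$, and $y$ has a neighbour in $X'$.

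Let $G$ be a $k$-polygon graph. For each $x\in X$, all chords in $C$ lie on the same side of $x$. Let $J_x$ be the open arc on the other side. It contains a marked point. For each marked point, consider the arcs $J_x$ that contain it, and put into $X'$ the chords of the two that extend furthest in the two directions. Then $|X'|\le s=2k$, and the arcs of $X'$ cover all the arcs of $X$. A chord $y\in N(C)$ crosses a chord in $X$, so it has an endpoint in $J_x$ for some $x\in X'$. It also crosses a chord in $C$, so it cannot have both endpoints in $J_x$. Hence it crosses $x$.
\end{proof}

\section{Concluding Remarks}
Our algorithms also apply to zero forcing. A \emph{fort} of $G$ is a nonempty set $F$ such that no vertex outside $F$ has exactly one neighbour in $F$. The zero forcing number $Z(G)$ is the least size of a set that meets every fort~\cite{BFH}.

\begin{corollary}
The zero forcing number can be computed within each of the three time bounds of Theorem~\ref{thm:upper}.
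\end{corollary}
\begin{proof}
For each $v\in V(G)$, take columns $c_v,c'_v$ and rows $p_v,q_v$. Join both rows to both columns, and join $q_v$ to $c_u$ for every neighbour $u$ of $v$. The stopping sets of this bipartite graph $B$ are exactly the sets $\{c_v,c'_v\colon v\in F\}$ with $F$ a fort. By Lemma~\ref{lem:stop}, $\ur(B)=2n-Z(G)$. Keeping the four vertices of each $v$ together shows that $B$ has treewidth at most $4t+3$ and rank-width at most $\max(2r,4)$, and turns a $k$-expression for $G$ into a $4k$-expression for $B$.
\end{proof}

The algorithm of Theorem~\ref{thm:main} needs the decomposition as part of its input. We do not know whether a decomposition of ur-width bounded in terms of $w$ can be found in polynomial time when one of ur-width $w$ exists, for fixed $w$. The decomposition in Theorem~\ref{thm:mim} is not linear, and the complexity of the problem for graphs with a linear decomposition of mim-width one remains open. It would also be interesting to find a natural common generalisation of Theorems~\ref{thm:main} and~\ref{thm:cells}.

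\end{document}
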